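\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ip}[2]{\left\langle #1,#2\right\rangle}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\area}{area}
\DeclareMathOperator{\spa}{span}

\begin{document}

\title{Ideal polytopes of maximal volume \\ in pseudo-hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\HH^{2,q}$ be the pseudo-hyperbolic space of signature $(2,q)$, with
$q\geq 2$. We prove that the volume of an ideal polytope with $k$ vertices in
$\HH^{2,q}$ is at most $(k-4)/8$ times the volume of the unit sphere of the
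same dimension. In the split case $q=2$ the bound is attained for every $k$,
and only by convex hulls of light-like polygons. In particular, the light-like
pentagon spans the unique ideal simplex of maximal volume in $\HH^{2,2}$, and
this volume is $\pi^{2}/3$. This answers three questions of Lemistre. The proof
rests on a Gauss--Bonnet formula, which we obtain by analytic continuation from
the angle sum relations of Euclidean cones. We also bound the volume of the
convex hull of a complete maximal surface of finite total curvature.
\end{abstract}

\noindent \textsl{Keywords:} Pseudo-hyperbolic space, ideal simplex, maximal
volume, light-like polygon, Gauss--Bonnet formula

\medskip

\noindent \textsl{Mathematics Subject Classification 2020:} 51M25, 52A38,
52B11, 53C50

\section{Introduction}

This article concerns the largest volume that a polytope with a given number
of vertices, all of them at infinity, can have in a pseudo-Riemannian space of
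constant negative curvature. Our most precise results are those for the split
signature $(2,2)$.

In hyperbolic geometry the question is classical. All ideal triangles have
area $\pi$. In dimension three the regular ideal tetrahedron has maximal volume
(see \cite{Milnor}), and Haagerup and Munkholm \cite{HM} proved the
corresponding statement in every dimension. The boundedness of the volume of
simplices gives the positivity of the simplicial volume of closed hyperbolic
manifolds, and the uniqueness of the maximum is the basis of Gromov's proof of
Mostow rigidity.

The pseudo-hyperbolic spaces $\HH^{p,q}$ are the analogues of hyperbolic space
in signature $(p,q)$. Convex hulls of subsets of their boundary appear in the
study of Anosov and maximal representations \cite{CTT,DGK} and in the
asymptotic Plateau problem for maximal surfaces \cite{LTW}. Light-like polygons
arise as the boundaries of the maximal surfaces of finite total curvature
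\cite{Moriani,TW}. Volume behaves differently in this setting: already in the
anti-de Sitter space $\HH^{2,1}$ there is an ideal tetrahedron of infinite
volume.

Lemistre \cite{Lemistre} recently studied the signatures in which simplices of
infinite volume exist. He proved that every ideal simplex of $\HH^{2,2}$ has
finite volume, and left open the following questions.

\begin{enumerate}
\item Is the volume of the ideal simplices of $\HH^{2,2}$ bounded?
\item Is there a maximum, and is it attained at the light-like pentagon?
\item For $q\geq 3$, does every ideal simplex of $\HH^{2,q}$ have finite volume?
\end{enumerate}

\noindent We show that the three answers are affirmative.

\bigskip

Let $V=\R^{q+1}\times \R^{2}$ be endowed with the inner product
\begin{equation*}
\ip{(x',x'')}{(y',y'')}=x'\cdot y'-x''\cdot y''.
\end{equation*}
The space $\HH^{2,q}$ is the quotient of $\{x\in V\mid \ip{x}{x}=1\}$ by
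$\pm 1$, with the metric induced by $-\ip{\cdot}{\cdot}$. It has dimension
$q+2$, and its boundary at infinity consists of the null lines of $V$. Our sign
for the inner product is opposite to the customary one. This does not affect
volumes, and it makes the normal spaces that we need positive definite.

\begin{definition}
Let $v_{1},\dots ,v_{k}$ be pairwise non-proportional null vectors which span
$V$ and satisfy $\ip{v_{i}}{v_{j}}\geq 0$ for all $i,j$, and let $C$ be the
convex cone that they generate. The image $P$ in $\HH^{2,q}$ of
$\{x\in C\mid \ip{x}{x}=1\}$ is called an \textbf{ideal polytope} with $k$
vertices, and an \textbf{ideal simplex} if $k=q+3$.

We say that $P$ is \textbf{acausal} if $\ip{v_{i}}{v_{j}}>0$ for all $i\neq j$.
We say that it is \textbf{spanned by a light-like polygon} if the vertices can
be numbered modulo $k$ in such a way that $\ip{v_{i}}{v_{i+1}}=0$ for all $i$.
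\end{definition}

The condition $\ip{v_{i}}{v_{j}}\geq 0$ says exactly that the projective
polytope determined by $C$ is contained in the closure of $\HH^{2,q}$. The
\emph{light-like pentagon} in $\HH^{2,2}$ is given by five null vectors with
\begin{equation}
\ip{v_{i}}{v_{i+1}}=0\qquad \text{and}\qquad \ip{v_{i}}{v_{i+2}}=1.
\label{pentagon}
\end{equation}
We denote by $\omega_{m}$ the volume of the unit sphere $S^{m}$, so that
$\omega_{4}=8\pi^{2}/3$. These are our main results.

\begin{theorem}
\label{main}Let $q\geq 2$ and let $P$ be an ideal polytope in $\HH^{2,q}$ with
$k$ vertices. Then
\begin{equation*}
\vol (P)\leq \frac{k-4}{8}\,\omega_{q+2}.
\end{equation*}
In particular, every ideal simplex of $\HH^{2,q}$ has volume at most
$(q-1)\,\omega_{q+2}/8$.
\end{theorem}

\begin{theorem}
\label{split}For each $k\geq 5$, the maximum of the volume of the ideal
polytopes in $\HH^{2,2}$ with $k$ vertices exists and equals $(k-4)\pi^{2}/3$.
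Any polytope attaining it is spanned by a light-like polygon. An ideal simplex
of $\HH^{2,2}$ has the maximal volume $\pi^{2}/3$ if and only if it is
congruent to the one spanned by the light-like pentagon.
\end{theorem}

For $q\geq 3$ the linear growth in $k$ is also optimal (Remark \ref{linear}),
but we do not determine the best constant.

In Section \ref{SAngles} we prove Theorem \ref{main}. A Gauss--Bonnet formula
bounds the volume by a term depending only on $k$, minus a weighted sum of
exterior angles. The vertices have a cyclic order, and the link of the edge
joining two consecutive vertices is a compact polytope in ordinary hyperbolic
space. This provides the required lower bound for the angles.

In Section \ref{SSplit} we treat the split case and prove Theorem \ref{split}.
In Section \ref{SCons} we apply the inequality to maximal surfaces and list the
signatures in which ideal simplices have bounded volume.

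\section{Angle sums and the proof of the inequality\label{SAngles}}

We begin with the angles of Euclidean cones. Let $K$ be a polyhedral cone with
nonempty interior in a real vector space of dimension $j\geq 1$ and let $Q$ be
a positive definite quadratic form on that space. In any linear coordinates,
the normalized solid angle of $K$ is
\begin{equation}
\alpha (K,Q)=\frac{\sqrt{\det Q}}{\pi^{j/2}}\int_{K}e^{-Q(x)}\,dx
=\frac{\sqrt{\det Q}}{\omega_{j-1}}\int_{K\cap S^{j-1}}Q(u)^{-j/2}\,du.
\label{angle}
\end{equation}
In dimension zero we set $\alpha =1$. If $F$ is a face of $K$, let
$F^{\diamond}$ be the cone of linear functionals which vanish on $F$ and are
nonnegative on $K$. The internal and external angles of $F$ are
\begin{equation*}
\beta_{Q}(F)=\alpha (F,Q)\qquad \text{and}\qquad
\gamma_{Q}(F)=\alpha (F^{\diamond},Q^{-1}),
\end{equation*}
where $Q^{-1}$ is the dual form and each cone is considered in its own linear
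span. Both $\{0\}$ and $K$ count as faces of a pointed cone $K$, and the
dimension of a face will always be its dimension as a cone. The following is
the Gauss--Bonnet theorem for spherical polytopes.

\begin{theorem}
\label{euclid}\emph{\cite{McMullen} (see also \cite{AL})} If $K\neq \{0\}$ is a
pointed polyhedral cone and $Q$ is positive definite, then
\begin{equation*}
\sum_{\dim F\ \mathrm{odd}}\beta_{Q}(F)\gamma_{Q}(F)
=\sum_{\dim F\ \mathrm{even}}\beta_{Q}(F)\gamma_{Q}(F)=\frac{1}{2}.
\end{equation*}
\end{theorem}

\medskip

From now on $q\geq 2$ and $P$ is an ideal polytope in $\HH^{2,q}$, with
vertices $v_{1},\dots ,v_{k}$ and cone $C$. Each functional $\ip{v_{i}}{\cdot}$
is nonnegative on $C$ and hence positive on its interior. Since the $v_{i}$
span $V$, it follows that $C$ is pointed and that $\ip{x}{x}>0$ at its interior
points.

Let $F$ be a face of $C$ of dimension $j$ whose span is nondegenerate. We call
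$\nu (F)$ the volume of the corresponding face of $P$, divided by
$\omega_{j-1}$. Integrating along rays,
\begin{equation}
\nu (F)=\frac{\sqrt{\left\vert \det B\right\vert}}{\pi^{j/2}}
\int_{F}e^{-\ip{x}{x}}\,dx
=\frac{\sqrt{\left\vert \det B\right\vert}}{\omega_{j-1}}
\int_{F\cap S^{j-1}}\ip{u}{u}^{-j/2}\,du,  \label{nu}
\end{equation}
where $B$ is the matrix of the inner product in the chosen coordinates of
$\spa F$. Thus, Theorem \ref{main} asserts that $\nu (C)\leq (k-4)/8$.

We use the standard description of the boundary of $\HH^{2,q}$ by means of
$S^{q}\times S^{1}$, as in \cite{CTT,LTW}. After applying an isometry, we may
suppose that the first vector of the canonical basis is interior to $C$. We
rescale the vertices so that
\begin{equation*}
v_{i}=(s_{i},\cos \theta_{i},\sin \theta_{i}),\qquad s_{i}\in S^{q}.
\end{equation*}
The first coordinate of $s_{i}$ is then positive, and
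\begin{equation}
\ip{v_{i}}{v_{j}}=\cos d(s_{i},s_{j})-\cos (\theta_{i}-\theta_{j}),
\label{product}
\end{equation}
where $d$ is the spherical distance. The angles $\theta_{i}$ are distinct
modulo $2\pi$, since otherwise (\ref{product}) would force two vertices to
coincide. We number the vertices modulo $k$ so that
$\theta_{1}<\dots <\theta_{k}<\theta_{k+1}=\theta_{1}+2\pi$. The $k$ cones
generated by two consecutive vertices will be called the \emph{sides} of $C$.

\begin{lemma}
\label{faces}Suppose that $P$ is acausal.

\smallskip

\emph{a)} Each $v_{i}$ generates an extreme ray of $C$.

\smallskip

\emph{b)} If $F$ is a face of $C$ of dimension $j\geq 3$, then $\spa F$ is
nondegenerate with exactly two negative directions, $F^{\perp}$ is positive
definite and $\nu (F)$ is finite.

\smallskip

\emph{c)} Each side $E$ is a face of $C$. The space $E^{\perp}$ is Lorentzian,
and the orthogonal projection of $C$ to it is the cone over a compact convex
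polytope $K_{E}$, with nonempty interior, in the hyperbolic space $H^{q}$.
\end{lemma}

\begin{proof}
a) The functional $\ip{v_{i}}{\cdot}$ vanishes at $v_{i}$ and is positive at
the other vertices.

\smallskip

b) The Gram matrix of three null vectors with positive mutual products has
trace zero and positive determinant. So their span has one positive and two
negative directions. Hence $\spa F$ contains a negative definite plane. The
orthogonal complement of this plane in $V$ is positive definite, which gives
the first two assertions.

Now, $F$ is a finite union of cones generated by $j$ linearly independent
vertices. If $x=\sum t_{a}v_{a}$ is a convex combination of these, then
$\ip{x}{x}\geq c\,(1-\max t_{a})$ for some $c>0$. Thus, on a simplex of
dimension $j-1$, the function $\ip{x}{x}^{-j/2}$ is bounded by a multiple of
$r^{-j/2}$, where $r$ is the distance to the nearest vertex. This is integrable
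because $j>2$.

\smallskip

c) By (\ref{product}), $d(s_{j},s_{j+1})<\theta_{j+1}-\theta_{j}$ for all $j$.
Joining consecutive points $s_{j}$ by minimizing geodesics of constant speed,
we obtain a map $s:\R/2\pi \mathbb{Z}\rightarrow S^{q}$ with
$s(\theta_{j})=s_{j}$ and Lipschitz constant less than one. Therefore, the null
vectors
\begin{equation}
v(\theta )=(s(\theta ),\cos \theta ,\sin \theta )  \label{curve}
\end{equation}
have positive mutual products for distinct values of $\theta$.

Let $E$ be generated by $v_{i}$ and $v_{i+1}$. Its span has one positive and
one negative direction, and so $E^{\perp}$ has $q$ positive directions and one
negative direction. Let $w(\theta )$ be the orthogonal projection of
$v(\theta )$ to $E^{\perp}$. By the observation on three null vectors made in
(b), $\ip{w(\theta )}{w(\theta )}<0$ on the interval
$(\theta_{i+1},\theta_{i}+2\pi )$. By connectedness, the projections $w_{j}$ of
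the remaining vertices all lie in the same component of the negative cone of
$E^{\perp}$. They span $E^{\perp}$, and this gives $K_{E}$. Finally, for any
one of them, the functional $-\ip{w_{j}}{\cdot}$ vanishes on $E$ and is
positive at all the vertices outside $E$. Hence $E$ is a face.
\end{proof}

For a face $F$ as in (b), the inner product identifies $F^{\diamond}$ with a
cone in the Euclidean space $F^{\perp}$. We denote its normalized solid angle
by $\gamma (F)$. In particular $\gamma (C)=1$, and $\gamma (F)=1/2$ if $F$ is a
facet.

The next formula is our main tool. Analytic continuation of angle functions is
a known device, see \cite{Aomoto,ChoKim}, and Gauss--Bonnet formulas for
compact sets in indefinite signature can be found in \cite{BFS,Suarez}. Here we
need to control the ideal vertices. It will be essential that all the terms
have the same sign.

\begin{proposition}
\label{GB}If $P$ is acausal, then
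\begin{equation}
\sum_{\dim F=3,5,7,\dots}\nu (F)\,\gamma (F)=\frac{k-2}{4},  \label{eqGB}
\end{equation}
where the sum runs over the faces of $C$ of the indicated dimensions.
\end{proposition}

\begin{proof}
Let $\mathcal{F}$ be the set of those faces and let $Q$ be a positive definite
form on $V$. For a vertex $v$, we endow $V/\R v$ with the quotient form
\begin{equation*}
Q^{v}(x)=Q(x)-\frac{Q(v,x)^{2}}{Q(v)}.
\end{equation*}
Its dual is the restriction of $Q^{-1}$ to the annihilator of $v$. The image of
$C$ in $V/\R v$ is a pointed cone. Its faces are the images $F/v$ of the faces
$F$ containing $v$, and they have the same external angles as these. The
identity for even dimensions in Theorem \ref{euclid}, applied to this cone,
reads
\begin{equation*}
\gamma_{Q}(\R_{\geq 0}v)+\sum_{F\in \mathcal{F},\ v\in F}
\alpha (F/v,Q^{v})\,\gamma_{Q}(F)=\frac{1}{2}.
\end{equation*}
We substitute this in the identity for odd dimensions, applied to $C$. Since a
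ray has internal angle $1/2$, we get
\begin{equation}
\sum_{F\in \mathcal{F}}\Big( \beta_{Q}(F)-\frac{1}{2}\sum_{v_{i}\in F}
\alpha (F/v_{i},Q^{v_{i}})\Big) \gamma_{Q}(F)=\frac{1}{2}-\frac{k}{4}.
\label{identity}
\end{equation}

Both expressions in (\ref{angle}) make sense, coincide and are holomorphic on
the set of complex quadratic forms with positive definite real part. Here
$Q(u)^{-j/2}$ is the principal power and $\sqrt{\det Q}$ is the product of the
principal square roots of the eigenvalues, all of which have positive real
part. This class of forms is preserved by restriction to real subspaces and by
duality, and hence also by passing to quotients. We consider
\begin{equation*}
Q_{z}(x',x'')=z^{-1}\left\vert x'\right\vert^{2}+z\left\vert x''\right\vert^{2},
\qquad \operatorname{Re}z>0.
\end{equation*}
For $Q=Q_{z}$, the left hand side of (\ref{identity}) is holomorphic in $z$ and
the identity holds for $z>0$. So it holds on the whole half-plane.

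Now we take $z=e^{\mathrm{i}\tau}$ and let $\tau$ increase to $\pi /2$. Then
$Q=Q_{z}$ tends to $-\mathrm{i}\ip{\cdot}{\cdot}$. We fix $F\in \mathcal{F}$,
of dimension $j$, and compute the limits of the three kinds of angles in
(\ref{identity}).

On the span of $F^{\diamond}$, identified with $F^{\perp}$, the form $Q^{-1}$
tends to $\mathrm{i}\ip{\cdot}{\cdot}$, and $\ip{\cdot}{\cdot}$ is positive
definite there. The factor $\mathrm{i}$ cancels in the second expression in
(\ref{angle}). Hence $\gamma_{Q}(F)\rightarrow \gamma (F)$.

Since $\left\vert z\right\vert =1$, the triangle inequality gives
$\left\vert Q(u)\right\vert \geq \ip{u}{u}$. By Lemma \ref{faces} (b) and
dominated convergence,
\begin{equation*}
\int_{F\cap S^{j-1}}Q(u)^{-j/2}\,du\longrightarrow
e^{\mathrm{i}\pi j/4}\int_{F\cap S^{j-1}}\ip{u}{u}^{-j/2}\,du.
\end{equation*}
The matrix $B$ in (\ref{nu}) has $j-2$ positive eigenvalues and two negative
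ones. Therefore, on $\spa F$,
\begin{equation*}
\sqrt{\det Q}\longrightarrow e^{-\mathrm{i}\pi (j-2)/4}\,e^{\mathrm{i}\pi /2}
\sqrt{\left\vert \det B\right\vert}.
\end{equation*}
The product of the phases is $-1$, and so $\beta_{Q}(F)\rightarrow -\nu (F)$.

Finally, let $v$ be a vertex in $F$ and call $\varepsilon =Q(v)=2\cos \tau$,
which tends to zero. We identify $(\spa F)/\R v$ with a fixed complement of $v$
in $\spa F$. On that complement,
\begin{equation*}
\varepsilon \,Q^{v}(x)=\varepsilon \,Q(x)-Q(v,x)^{2}\longrightarrow
\ip{v}{x}^{2}
\end{equation*}
uniformly on the unit sphere. As $P$ is acausal, $\ip{v}{\cdot}$ is positive on
the nonzero vectors of $F/v$. So $\left\vert Q^{v}\right\vert \geq
c/\varepsilon$ on the unit vectors of $F/v$, for some $c>0$ and all small
$\varepsilon$. Also, the determinant of $Q^{v}$ is that of the restriction of
$Q$ to $\spa F$ divided by $\varepsilon$. Consequently,
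\begin{equation*}
\alpha (F/v,Q^{v})=O\big(\varepsilon^{-1/2}\,\varepsilon^{(j-1)/2}\big),
\end{equation*}
which tends to zero because $j\geq 3$. Passing to the limit in
(\ref{identity}) we obtain (\ref{eqGB}).
\end{proof}

We will also use that the total curvature of a convex body in hyperbolic space
is at least that of a Euclidean sphere. For smooth bodies this follows from
\cite{Borbely}. We include a proof for polytopes.

\begin{lemma}
\label{hyperbolic}Let $K$ be a compact convex polytope with nonempty interior
in $H^{q}$. Then the sum of the normalized external angles at its vertices is
at least $1$. If $q=2$, it equals $1+\area (K)/2\pi$.
\end{lemma}

\begin{proof}
The last assertion is the Gauss--Bonnet formula for hyperbolic polygons. For
the first one we use the Klein model. We regard $K$ as a polytope in the open
unit ball of $\R^{q}$ having the origin as an interior point. The point $x$
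corresponds to the ray through $(x,1)$ in the Lorentzian space with square norm
$\left\vert x\right\vert^{2}-x_{0}^{2}$.

Let $h>0$ be the support function of $K$ on $S^{q-1}$ and let $N_{p}$ be the
Euclidean outer normal cone at a vertex $p$. The hyperbolic outer normal cone
at $p$ is the image of $N_{p}$ under the linear map $u\mapsto (u,u\cdot p)$.
This map pulls the square norm back to
$\left\vert u\right\vert^{2}-(u\cdot p)^{2}$, whose determinant is
$1-\left\vert p\right\vert^{2}$. At the unit vectors interior to $N_{p}$ we
have $h(u)=u\cdot p$ and
$h^{2}+\left\vert \nabla h\right\vert^{2}=\left\vert p\right\vert^{2}$. By
(\ref{angle}), the sum of the external angles is $M(h)/\omega_{q-1}$, where
\begin{equation*}
M(h)=\int_{S^{q-1}}W\,(1-h^{2})^{-q/2},\qquad
W=\sqrt{1-h^{2}-\left\vert \nabla h\right\vert^{2}}.
\end{equation*}

Suppose for a moment that $h>0$ is the smooth support function of a convex body
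in the open unit ball, so that $R=\nabla^{2}h+h\,\mathrm{id}$ is positive
semidefinite. Integrating by parts, the derivative of $M$ at $h$ in the
direction of a function $\varphi$ is
\begin{equation*}
\int_{S^{q-1}}\varphi \,(1-h^{2})^{-q/2}
\left( \frac{\operatorname{tr}R}{W}+\frac{R(\nabla h,\nabla h)}{W^{3}}\right) ,
\end{equation*}
which is nonnegative if $\varphi \geq 0$. The same applies to $th$ for
$0<t\leq 1$. Hence $M(th)$ is nondecreasing in $t$ and
$M(h)\geq M(0)=\omega_{q-1}$.

To conclude, we approximate $K$ by convex bodies with smooth support functions.
These converge uniformly to $h$, and their gradients converge almost
everywhere. The inequality for $K$ follows by dominated convergence.
\end{proof}

The following is the acausal version of Theorem \ref{main}, with a remainder
term in the split case.

\begin{theorem}
\label{acausal}If $P$ is acausal, then $8\,\nu (C)\leq k-4$. If moreover $q=2$,
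then
\begin{equation}
8\,\nu (C)\leq k-4-\frac{1}{2\pi}\sum_{E}\area (K_{E}),  \label{remainder}
\end{equation}
where the sum runs over the sides of $C$.
\end{theorem}

\begin{proof}
First we see that
\begin{equation}
\nu (C)\leq \sum_{\dim F=5,7,\dots}\nu (F)\,\gamma (F).  \label{top}
\end{equation}
If $q$ is even, then $\nu (C)$ is one of the terms on the right. If $q$ is odd,
then the facets of $C$ have odd dimension $q+2\geq 5$, and it suffices to prove
that $\nu (C)\leq \frac{1}{2}\sum \nu (F)$, summing over the facets.

By Lemma \ref{faces} (b), each facet $F$ has a normal vector $m_{F}$ with
$\ip{m_{F}}{m_{F}}=1$ and $\ip{m_{F}}{\cdot}\geq 0$ on $C$. If the facets $F$
and $G$ are adjacent, then $F\cap G$ has dimension $q+1\geq 3$. So $m_{F}$ and
$m_{G}$ lie in a positive definite plane and $\ip{m_{F}}{m_{G}}\leq 1$. Given
$x\in C$, we choose the facet $F$ for which $t=\ip{x}{m_{F}}$ is smallest, and
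put $y=x-t\,m_{F}\in \spa F$. For each facet $G$ adjacent to $F$ we have
\begin{equation*}
\ip{y}{m_{G}}\geq \ip{x}{m_{G}}-t\geq 0.
\end{equation*}
These inequalities define $F$ in its span, and so $y\in F$. Hence $C$ is
covered by the orthogonal sums $F+\R_{\geq 0}m_{F}$. The Gaussian integral in
(\ref{nu}), taken over such a sum, equals $\nu (F)/2$. This proves (\ref{top}).

Next we estimate the terms of dimension three in (\ref{eqGB}). Let $T$ be a
three-dimensional face of $C$, with $l$ vertices. It determines an ideal
$l$-gon in a hyperbolic plane, and so $\nu (T)=(l-2)/4$. Since $l<k$, the face
$T$ contains at most $l-1$ sides, and $l-1\leq 2(l-2)=8\,\nu (T)$. Therefore,
\begin{equation}
8\sum_{\dim T=3}\nu (T)\,\gamma (T)\geq
\sum_{E}\ \sum_{\dim T=3,\ T\supset E}\gamma (T).  \label{count}
\end{equation}
For a fixed side $E$, the three-dimensional faces $T$ containing $E$ correspond
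to the vertices of $K_{E}$. Under this correspondence $T^{\perp}$ is the
tangent space of $H^{q}$ at the vertex and $T^{\diamond}$ is the inner normal
cone of $K_{E}$ there. By Lemma \ref{hyperbolic}, the right hand side of
(\ref{count}) is at least $k$. Now (\ref{eqGB}) and (\ref{top}) yield
\begin{equation*}
8\,\nu (C)\leq 2(k-2)-8\sum_{\dim T=3}\nu (T)\,\gamma (T)\leq k-4.
\end{equation*}
For $q=2$, the right hand side of (\ref{count}) equals
$k+\sum_{E}\area (K_{E})/2\pi$, which gives (\ref{remainder}).
\end{proof}

The general case follows by approximation.

\begin{proof}[Proof of Theorem \protect\ref{main}]
We write $s_{i}=(a_{i},y_{i})$, with $a_{i}>0$ and $y_{i}\in \R^{q}$. For
$0<t<1$ we define the null vectors
\begin{equation}
v_{i}(t)=\Big( \sqrt{t^{2}a_{i}^{2}+1-t^{2}},\ t\,y_{i},\ \cos \theta_{i},\
\sin \theta_{i}\Big) .  \label{approx}
\end{equation}
By the Cauchy--Schwarz inequality, the product of the first coordinates of
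$v_{i}(t)$ and $v_{j}(t)$ is at least $t^{2}a_{i}a_{j}+1-t^{2}$. Hence, for
$i\neq j$,
\begin{equation*}
\ip{v_{i}(t)}{v_{j}(t)}\geq t^{2}\ip{v_{i}}{v_{j}}
+(1-t^{2})\big(1-\cos (\theta_{i}-\theta_{j})\big)>0.
\end{equation*}
As $t\rightarrow 1$, $v_{i}(t)$ tends to $v_{i}$. So for $t$ close to $1$ these
vectors span $V$ and generate the cone $C_{t}$ of an acausal ideal polytope
with $k$ vertices. Each interior point of $C$ belongs to $C_{t}$ for $t$ close
enough to $1$. By (\ref{nu}), Fatou's lemma and Theorem \ref{acausal},
\begin{equation}
\nu (C)\leq \liminf_{t\rightarrow 1}\nu (C_{t})\leq \frac{k-4}{8},
\label{fatou}
\end{equation}
as desired.
\end{proof}

\begin{remark}
\label{linear}\rm For every $q\geq 2$ the optimal bound grows linearly with
$k$. Indeed, let $\Delta$ be an acausal ideal simplex. We choose two points
$a_{\pm}$ on the curve (\ref{curve}), different from the vertices. Let $g$ be
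the isometry which multiplies $a_{\pm}$ by $\lambda^{\pm 1}$ and fixes their
orthogonal complement. The products $\ip{v_{i}}{a_{\pm}}$ are positive. So, for
large $\lambda$, we have $\ip{g^{m}v_{i}}{v_{j}}>0$ for all $i,j$ and all
integers $m\neq 0$. For large $\lambda$ the simplices $g^{m}\Delta$ are also
disjoint, since $\ip{x}{a_{-}}/\ip{x}{a_{+}}$ lies between two positive
constants on $\Delta$ and $g$ multiplies it by $\lambda^{2}$. The convex hull
of $N$ of them has $N(q+3)$ vertices and volume at least $N\vol (\Delta )$.
\end{remark}

\section{The split case: Light-like polygons\label{SSplit}}

In this section $q=2$. For an acausal polytope, Proposition \ref{GB} becomes an
exact expression for the volume:
\begin{equation}
\nu (C)=\frac{k-2}{4}-\sum_{\dim T=3}\nu (T)\,\gamma (T).  \label{exact}
\end{equation}
We use it to show that an explicit family attains the bound of Theorem
\ref{main}. Given $k\geq 5$, let $\theta_{j}=2\pi j/k$ and
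$\rho_{k}=1/(2\cos (\pi /k))$. For $0<\rho \leq \rho_{k}$, let $C(\rho )$ be
the cone generated by the null vectors
\begin{equation*}
v_{j}(\rho )=\Big( \sqrt{1-\rho^{2}},\ \rho \cos 2\theta_{j},\
\rho \sin 2\theta_{j},\ \cos \theta_{j},\ \sin \theta_{j}\Big) ,\qquad
j\in \mathbb{Z}/k\mathbb{Z}.
\end{equation*}

\begin{proposition}
\label{cyclic}The cone $C(\rho_{k})$ determines an ideal polytope in
$\HH^{2,2}$ with $k$ vertices, which is spanned by a light-like polygon and has
volume $(k-4)\pi^{2}/3$.
\end{proposition}

\begin{proof}
We compute
\begin{equation}
\ip{v_{i}(\rho )}{v_{i+j}(\rho )}=(1-\cos \theta_{j})
\big(1-2\rho^{2}(1+\cos \theta_{j})\big).  \label{gram}
\end{equation}
Since $2\rho_{k}^{2}(1+\cos \theta_{1})=1$, we get an acausal ideal polytope
for $\rho <\rho_{k}$. For $\rho =\rho_{k}$, the expression (\ref{gram}) equals
\begin{equation*}
f(j)=\frac{4}{1+\cos \theta_{1}}\,\sin \frac{\pi (j-1)}{k}\,
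\sin^{2}\frac{\pi j}{k}\,\sin \frac{\pi (j+1)}{k}.
\end{equation*}
The function $f$ vanishes at $1$ and $k-1$, and between these points it is
positive and strictly log-concave. This proves the assertion on the light-like
polygon, and also that
\begin{equation*}
\delta (j)=f(j)^{2}-f(j-1)f(j+1)>0\qquad \text{for }2\leq j\leq k-2.
\end{equation*}

Let $L_{\rho}$ be the diagonal linear map sending each $v_{j}(\rho_{k})$ to
$v_{j}(\rho )$. The products (\ref{gram}) are nonincreasing in $\rho$, and so
$\ip{L_{\rho}x}{L_{\rho}x}\geq \ip{x}{x}$ on $C(\rho_{k})$. By (\ref{nu}),
$\nu (C(\rho ))\leq \det (L_{\rho})\,\nu (C(\rho_{k}))$, and
$\det L_{\rho}\rightarrow 1$ as $\rho \rightarrow \rho_{k}$. In view of Theorem
\ref{main}, it suffices to prove that
\begin{equation}
\liminf_{\rho \rightarrow \rho_{k}}\nu (C(\rho ))\geq \frac{k-4}{8}.
\label{goal}
\end{equation}

Up to a linear map, the vertices lie on the trigonometric moment curve. Hence
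$C(\rho )$ is the cone over a four-dimensional cyclic polytope, whose facets
are generated by the unions of two sides without common vertices \cite{Gale}.
So there are two types of three-dimensional faces, and all of them have three
vertices. The $k$ faces of the first type are generated by three consecutive
vertices. For these we only use that $\gamma (T)\leq 1/2$. Up to a cyclic shift
of the indices, a face of the second type is generated by $v_{0},v_{1},v_{j}$,
with $3\leq j\leq k-2$. We claim that for these faces $\gamma (T)\rightarrow 0$
as $\rho \rightarrow \rho_{k}$. Since $\nu (T)=1/4$ for both types,
(\ref{exact}) then gives
\begin{equation*}
\liminf_{\rho \rightarrow \rho_{k}}\nu (C(\rho ))\geq
\frac{k-2}{4}-\frac{k}{8},
\end{equation*}
which is (\ref{goal}).

It remains to verify the claim. The two facets containing $T$ are obtained by
adding $v_{j-1}$ and $v_{j+1}$, respectively. At $\rho =\rho_{k}$ their Gram
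determinants are $\delta (j-1)^{2}$ and $\delta (j)^{2}$, which do not vanish.
Hence their unit inner normals converge to vectors $m_{-}$ and $m_{+}$ of
square norm one, and $\cos (2\pi \gamma (T))$ tends to $\ip{m_{-}}{m_{+}}$.

From now on we take $\rho =\rho_{k}$. The nonzero vector
$r=f(j-1)\,v_{0}-f(j)\,v_{1}$ is in the span of $T$ and is orthogonal to $T$.
So it lies in the radical of the plane $T^{\perp}$. This plane contains
$m_{-}$ and $m_{+}$, and therefore
\begin{equation*}
m_{+}=\sigma \,m_{-}+\lambda \,r,\qquad \text{with }
\sigma =\ip{m_{-}}{m_{+}}=\pm 1\text{ and }\lambda \in \R.
\end{equation*}
We have $\ip{r}{v_{j-1}}=\delta (j-1)$ and $\ip{r}{v_{j+1}}=-\delta (j)$.
Taking products with $v_{j-1}$ and $v_{j+1}$, we obtain
\begin{equation*}
0<\ip{m_{+}}{v_{j-1}}=\lambda \,\delta (j-1)\qquad \text{and}\qquad
0=\sigma \ip{m_{-}}{v_{j+1}}-\lambda \,\delta (j).
\end{equation*}
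Thus $\lambda >0$, and since $\ip{m_{-}}{v_{j+1}}>0$, we conclude that
$\sigma =1$. The claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \protect\ref{split}]
The value of the maximum is given by Theorem \ref{main} and Proposition
\ref{cyclic}. Suppose that $P$ attains it, and consider the cones $C_{t}$
generated by the vectors (\ref{approx}). Their vertices have the same cyclic
order as those of $C$. By (\ref{remainder}) and (\ref{fatou}), the area of the
polygon $K_{E(t)}$ tends to zero as $t\rightarrow 1$, for each side $E(t)$ of
$C_{t}$.

Assume that $\ip{v_{i}}{v_{i+1}}>0$ for some $i$ and let $E$ be the
corresponding side of $C$. Its span is nondegenerate, so we can choose three
vertices whose orthogonal projections form a basis of $E^{\perp}$. Let $G(t)$
be the Gram matrix of the projections to $E(t)^{\perp}$ of the corresponding
vertices of $C_{t}$. It converges to an invertible matrix as $t\rightarrow 1$.
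The polygon $K_{E(t)}$ contains the triangle determined by these three vectors.
As in (\ref{nu}), the area of this triangle is
\begin{equation*}
\frac{4}{\sqrt{\pi}}\sqrt{\left\vert \det G(t)\right\vert}
\int_{\R_{\geq 0}^{3}}e^{x^{T}G(t)x}\,dx.
\end{equation*}
By Fatou's lemma its lower limit is positive, which is a contradiction. Hence
$\ip{v_{i}}{v_{i+1}}=0$ for all $i$, that is, $P$ is spanned by a light-like
polygon.

Finally, let $k=5$. The Gram determinant of the vertices is then
$2\prod_{i}\ip{v_{i}}{v_{i+2}}$, and so these five products are positive. Since
five is odd, the linear system
\begin{equation*}
\mu_{i}+\mu_{i+2}=-\log \ip{v_{i}}{v_{i+2}},\qquad
i\in \mathbb{Z}/5\mathbb{Z},
\end{equation*}
has a solution. The vectors $e^{\mu_{i}}v_{i}$ satisfy (\ref{pentagon}), and
two bases of $V$ with the same Gram matrix differ by an isometry. Thus every
simplex of maximal volume is congruent to the one spanned by the light-like
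pentagon. As the maximum is attained, the latter has volume $\pi^{2}/3$.
\end{proof}

\begin{remark}
\rm The volume of the simplex spanned by the light-like pentagon can also be
computed directly. By (\ref{nu}) and the change of variables
$y_{i}=x_{i}x_{i+2}$,
\begin{equation*}
\nu (C)=\frac{\sqrt{2}}{\pi^{5/2}}\int_{\R_{\geq 0}^{5}}
e^{-2\sum x_{i}x_{i+2}}\,dx
=\frac{\sqrt{2}}{2\pi^{5/2}}\left( \int_{0}^{\infty}
\frac{e^{-2y}}{\sqrt{y}}\,dy\right)^{5}=\frac{1}{8}.
\end{equation*}
\end{remark}

\section{Maximal surfaces and other signatures\label{SCons}}

A complete maximal space-like surface in $\HH^{2,q}$ is contained in the convex
hull of its boundary at infinity, and this boundary lifts to a set of null
vectors whose mutual products are nonnegative (with our sign convention); see
\cite{LTW}. Moriani \cite{Moriani} proved that the total curvature of the
surface is finite if and only if the boundary is a light-like polygon with
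finitely many vertices. For $q=2$, Lemistre showed that the convex hull then
has finite volume \cite[Corollary 3.9]{Lemistre}. Theorem \ref{main} gives an
explicit bound, valid in all codimensions $q\geq 2$.

\begin{corollary}
Let $q\geq 2$ and let $S$ be a complete maximal space-like surface in
$\HH^{2,q}$ with finite total curvature, whose boundary has $k\geq 4$ vertices.
Then the convex hull of $S$ has volume at most $(k-4)\,\omega_{q+2}/8$.
\end{corollary}

\begin{proof}
The convex hull of $S$ is contained in that of the $k$ vertices. If these do
not span $V$, then its volume is zero. Otherwise Theorem \ref{main} applies.
\end{proof}

The space $\HH^{p,q}$ and its ideal simplices are defined as in the
introduction, replacing $\R^{2}$ with $\R^{p}$. The existence of ideal
simplices of infinite volume is studied in \cite{Lemistre}. With Theorem
\ref{main}, the list of signatures is now complete.

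\begin{corollary}
Let $p\geq 2$ and $q\geq 0$. If $q=0$, or if $p=2$ and $q\geq 2$, then the
volume of the ideal simplices of $\HH^{p,q}$ is bounded. In all the other cases
there is an ideal simplex of infinite volume.
\end{corollary}

\begin{proof}
The first assertion follows from \cite{HM} and Theorem \ref{main}. For the
convenience of the reader we give examples in the remaining cases, which are
$(p,q)=(2,1)$ and $p\geq 3$, $q\geq 1$.

In these cases $\HH^{p-1,q-1}$ contains an ideal simplex. For $(p,q)=(2,1)$ it
is the whole hyperbolic line. For $p\geq 3$ we take $p+q-1$ linearly
independent vectors $(s_{i},u_{i})\in S^{q-1}\times S^{p-2}$, with the $u_{i}$
distinct and the $s_{i}$ close enough to one another. Now we form the
orthogonal sum with a plane spanned by two null vectors whose product is $1$,
and add these vectors as vertices. We obtain an ideal simplex of $\HH^{p,q}$.
Its Gaussian integral, as in (\ref{nu}), has the factor
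$\int_{0}^{\infty}\int_{0}^{\infty}e^{-2xy}\,dx\,dy=\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} D. Amelunxen and M. Lotz, Intrinsic volumes of polyhedral cones: a
combinatorial perspective, Discrete Comput. Geom. 58 (2017), 371--409.

\bibitem{Aomoto} K. Aomoto, Analytic structure of Schl\"afli function, Nagoya
Math. J. 68 (1977), 1--16.

\bibitem{BFS} A. Bernig, D. Faifman and G. Solanes, Curvature measures of
pseudo-Riemannian manifolds, J. Reine Angew. Math. 788 (2022), 77--127.

\bibitem{Borbely} A. Borb\'ely, On the total curvature of convex hypersurfaces
in hyperbolic spaces, Proc. Amer. Math. Soc. 130 (2002), 849--854.

\bibitem{ChoKim} Y. Cho and H. Kim, The analytic continuation of hyperbolic
space, Geom. Dedicata 161 (2012), 129--155.

\bibitem{CTT} B. Collier, N. Tholozan and J. Toulisse, The geometry of maximal
representations of surface groups into $\mathrm{SO}_{0}(2,n)$, Duke Math. J.
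168 (2019), 2873--2949.

\bibitem{DGK} J. Danciger, F. Gu\'eritaud and F. Kassel, Convex cocompactness
in pseudo-Riemannian hyperbolic spaces, Geom. Dedicata 192 (2018), 87--126.

\bibitem{Gale} D. Gale, Neighborly and cyclic polytopes, Proc. Sympos. Pure
Math. 7, Amer. Math. Soc., 1963, 225--232.

\bibitem{HM} U. Haagerup and H. J. Munkholm, Simplices of maximal volume in
hyperbolic $n$-space, Acta Math. 147 (1981), 1--11.

\bibitem{LTW} F. Labourie, J. Toulisse and M. Wolf, Plateau problems for
maximal surfaces in pseudo-hyperbolic spaces, Ann. Sci. \'Ec. Norm. Sup\'er. 57
(2024), 473--552.

\bibitem{Lemistre} T. Lemistre, Geodesic simplices of pseudo-hyperbolic space,
arXiv:2605.06254 (2026).

\bibitem{McMullen} P. McMullen, Non-linear angle-sum relations for polyhedral
cones and polytopes, Math. Proc. Cambridge Philos. Soc. 78 (1975), 247--261.

\bibitem{Milnor} J. Milnor, Hyperbolic geometry: the first 150 years, Bull.
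Amer. Math. Soc. 6 (1982), 9--24.

\bibitem{Moriani} A. Moriani, Polygonal surfaces in pseudo-hyperbolic spaces,
arXiv:2402.13197 (2024).

\bibitem{Suarez} E. Su\'arez-Peir\'o, A Schl\"afli differential formula for
simplices in semi-Riemannian hyperquadrics, Gauss--Bonnet formulas for
simplices in the de Sitter sphere and the dual volume of a hyperbolic simplex,
Pacific J. Math. 194 (2000), 229--255.

\bibitem{TW} A. Tamburelli and M. Wolf, Planar minimal surfaces with polynomial
growth in the $\mathrm{Sp}(4,\R)$-symmetric space, Amer. J. Math. 146 (2024).

\end{thebibliography}

\end{document}
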